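\documentclass[british]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\hT}{\widehat T}
\newcommand{\DM}{\overline{\mathcal M}}
\newcommand{\X}{\mathcal X}
\newcommand{\GC}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title[Graphs and real Deligne--Mumford spaces]{Graph decompositions of the real Deligne--Mumford spaces and their operads}
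\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braun showed that two partial compactifications of the moduli spaces of Klein surfaces are homotopy equivalent, as modular operads, to complexes of graphs. We extend this to the full Deligne--Mumford compactification. We allow every genus, every type of node, curves without real points and any number of real or conjugate marked points, including none. The cells are labelled by nodal M\"obius graphs, and the equivalence restricts to an equivalence over each locally closed union of strata. Braun's theorem follows by restricting to the admissible locus. We deduce a graph complex computing the rational homology of every moduli space of stable real curves. Its oriented part is a quasi-free resolution of the complex Deligne--Mumford modular operad by ribbon graphs.
\end{abstract}

\maketitle
\tableofcontents

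\section*{Introduction}

Costello \cite{Co1,Co2} proved that the moduli space of bordered Riemann surfaces with boundary nodes is homotopy equivalent to the locus where every component is a disc. This locus has cells labelled by ribbon graphs and is closed under gluing, so the equivalence is one of modular operads. Braun \cite{Br} proved two unoriented versions. One concerns an operad $\overline{\mathcal K}$ of Klein surfaces, and the other an operad $\overline{\mathcal M^{\R}}$ of `admissible' real curves. In both, all nodes and marked points lie on the boundary of the surface.

The admissible curves form an open part of the compact space of stable real curves \cite{Se}. A general stable real curve may also have solitary real nodes and conjugate pairs of nodes, and it may have no real points at all. Our purpose is to remove these restrictions.

The later work known to us falls into three groups. For smooth surfaces, Giansiracusa \cite{Gi} extended the operadic approach to other geometric structures, and Chidambaram, Garcia-Failde, Giacchetto and Osuga \cite{CGGO} studied the spaces of metric M\"obius graphs. In genus $0$ the real compactification is well understood \cite{EHKR,KW,CGZ}, and Ceyhan \cite{Ce} gave a graph complex for it with arbitrary marked points. Kaufmann and Z\'u\~niga \cite{KZ} constructed a compact space of symmetric ribbon graphs, which in genus $0$ decomposes a compactified moduli space of bordered surfaces. Rossi and Salvatore \cite{RS} gave a cellular model of the complex genus $0$ operad.

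The third group concerns complex curves of any genus with at least one marked point. The description of degenerations by nested subgraphs goes back to Kontsevich \cite{Ko} and Looijenga \cite{Lo}. It was developed by Penner and McShane \cite{PM}, by LaFountain and Penner \cite{LP} and by Z\'u\~niga \cite{Z1,Z2}, whose semistable ribbon graphs are the closest precedent for our graphs. His model is not closed under gluing, because only one branch of a node may have positive weight. We use the idea of nested subgraphs, but not the results of these papers.

\begin{notation*}
Chains and homology have rational coefficients. A triple $(g,n,m)$ always satisfies $2g-2+n+2m>0$.
\end{notation*}

\subsection*{Outline and main results}

The first section fixes our conventions. We write $\hM_{g,n,m}$ for the compact moduli space of all stable real curves of genus $g$ with $n$ real marked points and $m$ conjugate pairs. We write $\hK_{g,n,m}$ for the variant in which boundary marked points are oriented and boundary nodes carry a dianalytic structure. These contain $\overline{\mathcal M^{\R}}$ and $\overline{\mathcal K}$ as open suboperads, and they are stratified by topological type.

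The second section introduces nodal M\"obius graphs and the flat surfaces they define. In the third section we assemble these graphs into a modular operad and map it to the moduli spaces. In the fourth section we prove the following.

\begin{theorem*}
Let $\X$ be $\hM$ or $\hK$. There is a modular operad $Z$ of orbi-cell complexes, with cells labelled by nodal M\"obius graphs, and a morphism of modular operads $f\colon Z\to\X$ such that for every $(g,n,m)$:
\begin{itemize}
\item The map $Z_{g,n,m}\to\X_{g,n,m}$ is a homotopy equivalence of orbispaces.
\item So is $f^{-1}(U)\to U$ for every locally closed union of strata $U$.
\item The complex $Z_{g,n,m}$ is finite if $n+m>0$, and has finitely many cells in each dimension if $n=m=0$.
\end{itemize}
\end{theorem*}

Both of Braun's homotopy equivalences follow from the second statement (Corollary \ref{cor:braun}). Passing to cellular chains gives a graph complex $\GC$, whose differential cuts an edge or shrinks a subgraph.

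\begin{theorem*}\mbox{}
\begin{itemize}
\item The dg modular operads $\GC$ and $C_*(\X)$ are quasi-isomorphic. In particular $H_\bullet(\X_{g,n,m})\cong H_\bullet(\GC_{g,n,m})$ for every $(g,n,m)$.
\item The corresponding complex of nodal ribbon graphs is a quasi-free dg modular operad, quasi-isomorphic to the chains on the complex Deligne--Mumford operad in all genera and arities.
\end{itemize}
\end{theorem*}

As in \cite{Br}, a graph decomposition means a homotopy equivalent complex, and we do not claim a homeomorphism. When $n=m=0$ we do not obtain a finite complex, although the homology is computed by a finite skeleton.

\section{Preliminaries on stable Klein surfaces}

\subsection{Nodal surfaces and their moduli}

A \emph{marked surface} is a compact connected surface $\Sigma$, possibly unorientable, with a finite set of \emph{special points}. It is \emph{closed} or \emph{bordered} according as $\partial\Sigma$ is empty or not. Its \emph{double} is obtained from the orientation cover by identifying the two points over each boundary point. This is a closed oriented surface with an orientation reversing involution $\tau$. We call $\Sigma$ \emph{stable} if the double, punctured over the special points, has negative Euler characteristic.

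\begin{definition}
A \emph{nodal surface} is a finite collection of marked surfaces, its \emph{components}, with each special point used in exactly one of the following ways:
\begin{itemize}
\item as one of $n$ labelled boundary points, or one of $m$ labelled interior points, the latter with a local orientation;
\item in a \emph{boundary node}, which is an unordered pair of boundary points;
\item in an \emph{interior node}, which is an unordered pair of interior points with a bijection between their local orientations;
\item as a \emph{solitary node}, which is a single interior point.
\end{itemize}
We require the surface to be connected once the pairs are identified. It is \emph{stable}, or \emph{closed}, if all its components are.
\end{definition}

If the components are given dianalytic structures, their doubles glue to a nodal complex curve with an antiholomorphic involution. The three kinds of node become a real node with real branches, a conjugate pair of nodes and a real node with conjugate branches. We let $g=1-\chi(\mathcal O)$ be the genus of this curve. As in \cite{Br}, the curve may consist of two disjoint conjugate halves.

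The moduli space $\hM_{g,n,m}$ of stable such surfaces is a compact orbifold of dimension $3g-3+n+2m$. A chart is a ball in the real part of the Kuranishi space of the double \cite[Chapter XI]{ACG}. We choose coordinates so that the automorphism group acts linearly and each node has an equation $xy=t$, with $t$ a linear coordinate. Disconnected doubles form an open and closed subspace, which the reader may discard.

To define $\hK_{g,n,m}$ we add a local orientation at each labelled boundary point, and a bijection between the local orientations of the two branches of each boundary node. The bijection selects a sign of $t$, so $\hK_{g,n,m}$ is a compact orbifold with corners. From now on $\X$ denotes either $\hM$ or $\hK$. In the second case all nodal surfaces carry this extra data.

A \emph{stratum} consists of the surfaces of one topological type. In a chart, strata are given by conditions on the vanishing and the signs of the coordinates $t$. A \emph{locally closed union of strata} is a difference of two closed unions of strata.

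Gluing labelled boundary points and gluing labelled interior points make $\X$ a two-coloured modular operad \cite{GK}. We may also reverse a local orientation, or turn a labelled interior point into a solitary node. Our morphisms will respect all these operations.

A surface is \emph{admissible} if all its components are bordered and all its nodes are boundary nodes. For $m=0$ the admissible loci are the spaces in Braun's theorem.\footnote{For $n=0$ that theorem should be read for curves with real points, since the other components contain no unions of discs.}

\subsection{Orbispaces}

Fix $(g,n,m)$. The real sections of the third power of the log canonical sheaf form a vector bundle on $\X$ on which automorphisms act faithfully. Its space $F$ of orthonormal frames is a compact manifold, possibly with corners, and $\X=[F/O]$ for an orthogonal group $O$. Pulling back $F$ presents our other orbispaces as quotients of $O$--spaces. By a \emph{homotopy equivalence of orbispaces} we mean an $O$--homotopy equivalence of these spaces. This implies a homotopy equivalence both of coarse spaces and of Borel constructions.

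We use the following standard facts about equivariant absolute neighbourhood retracts (see \cite{Mu}). Being an $O$--ANR is a local property of metrisable $O$--spaces. It holds for $O\times_\Gamma P$ when $\Gamma$ is finite and $P$ is a finite $\Gamma$--polyhedron. It is preserved by attaching a compact $O$--ANR to another along a closed $O$--ANR subspace. Closed inclusions of $O$--ANRs are cofibrations, and $O$--ANRs have the homotopy type of $O$--CW complexes. In particular each locally closed union of strata gives an $O$--ANR in $F$.

\subsection{Teichm\"uller spaces}

For a stable marked surface $\Sigma$, the Teichm\"uller space $T(\Sigma)$ is the fixed locus of $\tau$ in the Teichm\"uller space of the punctured double. Let $\hT(\Sigma)$ be the fixed locus in the augmented Teichm\"uller space. Its points are marked surfaces in which a $\tau$--invariant multicurve $\sigma$ has been pinched. It is functorial for isotopy classes of homeomorphisms, and it maps to the appropriate space $\X$ \cite{HK}.

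We need the following facts about the Weil--Petersson metric \cite{W1,W2}. They pass to the fixed locus because it is convex.
\begin{enumerate}
\item[(T1)] $\hT(\Sigma)$ is a complete CAT(0) space. The locus where $\sigma$ is pinched is the product of the spaces $\hT$ of the resulting components.
\item[(T2)] A geodesic starting in $T(\Sigma)$ stays there, except possibly at its endpoint.
\item[(T3)] The hyperbolic length of a closed curve on the double is convex along geodesics in $T(\Sigma)$.
\end{enumerate}

Say that a sequence in $T(\Sigma)$ \emph{pinches exactly $\sigma$} if the curves of $\sigma$ have length tending to $0$ and each simple closed curve disjoint from $\sigma$ has bounded length. Complete $\sigma$ to a pants decomposition. Each new pants curve has bounded length and is crossed by a curve of bounded length, so its Fenchel--Nielsen coordinates stay in a compact set. Therefore:
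\begin{enumerate}
\item[(T4)] If a sequence pinches exactly $\sigma$, all its limit points in $\X$ have the topological type of $\Sigma$ pinched along $\sigma$.
\end{enumerate}

\section{Nodal M\"obius graphs}

\subsection{Spines}

Our graphs are finite and connected, have at least one vertex and may have legs. The word `edge' never refers to a leg.

\begin{definition}
A \emph{prespine} of a marked surface $\Sigma$ is an embedded graph $G$ of the following kind.
\begin{itemize}
\item If $\Sigma$ is closed, $G$ has no legs, and each component of $\Sigma\setminus G$ is an open disc containing exactly one special point. These discs are the \emph{faces}. All other special points are vertices.
\item If $\Sigma$ is bordered, $G$ has one leg ending at each special boundary point and otherwise lies in the interior. The complement $\Sigma\setminus G$ is a collar of $\partial\Sigma\setminus G$. All special interior points are vertices.
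\end{itemize}
A \emph{spine} is a prespine whose non-special vertices have valence at least $3$. A \emph{nodal M\"obius graph} is a stable nodal surface with a spine on each component. Isomorphisms are isotopy classes of homeomorphisms preserving all the data.
\end{definition}

A neighbourhood of a spine is described by a M\"obius graph in the sense of \cite{Br}, that is, a ribbon graph whose edges may be twisted. So these are finite combinatorial objects with finite automorphism groups.

The set of \emph{parameters} $E(G)$ of a prespine consists of its edges, together with a symbol $*$ if $\Sigma$ is bordered. A \emph{metric} is a point $\ell\in\R_{>0}^{E(G)}/\R_{>0}$. We think of $\ell_*$ as the width of the collar. A metric on a nodal graph is a metric on each component.

\subsection{Degenerations}

For a non-empty finite set $E$, let $P_E$ be the closure of $\R_{>0}^E/\R_{>0}$ in $[0,\infty]^{E\times E}$ under the embedding by ratios. This is the non-negative part of the permutohedral toric variety. The moment map identifies it with the permutohedron, equivariantly for permutations of $E$ \cite[Section 4.2]{Fu}.

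A point $r\in P_E$ consists of a chain
\[
E=S_0\supsetneq S_1\supsetneq\dots\supsetneq S_k\supsetneq S_{k+1}=\emptyset
\]
and positive weights, up to scale, on each $S_j\setminus S_{j+1}$. The elements of $S_{j}$ are negligible compared with those outside $S_j$. The facets are $P_E^S\cong P_{E\setminus S}\times P_S$ for $\emptyset\ne S\subsetneq E$, and $P_E^S$ consists of the points whose chain contains $S$. A ratio of two non-empty sums of coordinates extends continuously to $P_E$, because the normalised coordinates $\ell_e/\sum_{e'\in I}\ell_{e'}$ do so for $e\in I$.

For a nodal graph $G$ with components $G_v$ we put $P_G=\prod_vP_{E(G_v)}$ and $\dim G=\dim P_G$. The interior of $P_G$ is the space of metrics on $G$.

\begin{definition}\label{def:deg}
Let $G$ be a spine of a stable surface $\Sigma$ and let $r\in P_G$. Let $p$ be the last index with $*\in S_p$, or $p=0$ if $\Sigma$ is closed. Let $H_j$ be the union of all the vertices and the edges in $S_j$. Choose nested regular neighbourhoods $N_{p+1}\supset\dots\supset N_k$ of $H_{p+1},\dots,H_k$ with disjoint boundaries. The metric nodal graph $G_r$ is obtained in three steps.
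\begin{enumerate}
\item For each edge outside $S_p$, collapse the arc crossing it from boundary to boundary. This gives a boundary node and cuts the edge into two legs.
\item If a component of some $N_j$ is a disc without special points, collapse it to a non-special vertex. Collapse each boundary circle of the other components to an interior node. Inside $N_j$, erase the ends of legs and of edges not in $S_j$.
\item Contract the unstable components. On the others, repeatedly delete non-special univalent vertices together with their edges. Then merge the two edges at each non-special bivalent vertex, adding their lengths.
\end{enumerate}
We write $\sigma(r)$ for the multicurve of the double that has been pinched. For a nodal graph we apply the construction to each component.
\end{definition}

After the second step every component has a prespine. On a piece of $N_j\setminus N_{j+1}$ the edges belong to $S_j\setminus S_{j+1}$, the circles of $\partial N_j$ give faces and the circles of $\partial N_{j+1}$ give vertices. On the outermost pieces the graphs are already spines, with parameters in $S_p\setminus S_{p+1}$. So $r$ gives a metric on each piece.

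Three kinds of unstable component can occur. A sphere with two special points is removed, and whatever was attached at its two points is joined. A projective plane with one special point, or a disc with one special interior point, is replaced by a solitary node. On the double this is the usual stabilisation.

For $r$ in the interior of the facet of $S$, the graph underlying $G_r$ depends only on $S$, and we call it $G_S$. Each parameter of $G_S$ is a sum of parameters of $G$. So the metric extends to a continuous map
\[
\pi_S\colon P^S_{E(G)}\to P_{G_S}.
\]
These sums involve disjoint sets of parameters, except that the bordered components share $*$. Hence $\pi_S$ is surjective and $\dim G_S<\dim G$.

\begin{lemma}\label{lem:coh}
For every $r\in P^S_{E(G)}$ we have $G_r=(G_S)_{\pi_S(r)}$, as metric nodal graphs marked by $\Sigma$.
\end{lemma}

\begin{proof}
Let $G'$ be the result of the first two steps for the chain $E(G)\supset S\supset\emptyset$. Definition \ref{def:deg} also makes sense for prespines of closed components. So we can restrict $r$ to each component of $G'$ and form $G'_r$.

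For this second stage we can use the images of the arcs and neighbourhoods chosen for $r$. The two stages together then collapse the same arcs, discs and circles as the construction of $G_r$. The only exceptions arise from repeated terms in a restricted chain. They are discs around non-special vertices, and circles which are parallel to another circle or surround one special point. These have no effect after the third step, so $G'_r=G_r$.

It remains to check that $G'_r$ is unchanged when one of the moves in the third step is first applied to $G'$.
\begin{itemize}
\item An unstable component degenerates only into unstable components, and contracting these has the same result as contracting it.
\item Suppose $e$ ends at a non-special univalent vertex. Deleting $e$ changes each $N_j$ by an isotopy or by removing a disc without special points. In the degenerate graph $e$ is either collapsed or again ends at such a vertex. So it disappears in either case.
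\item Suppose $e$ and $e'$ meet at a non-special bivalent vertex. If they are comparable, they lie in the same piece and are merged there, or are both discarded. If $e'$ is negligible compared with $e$, it ends at a non-special univalent vertex in every $H_j$ containing $e'$ but not $e$. It therefore disappears as in the previous case, while $(\ell_e+\ell_{e'})/\ell_e=1$ at $r$.\qedhere
\end{itemize}
\end{proof}

\subsection{Flat surfaces}

A metric spine determines a point $s(G,\ell)\in T(\Sigma)$. Make each leg a half-line. To each side of each edge or leg attach a Euclidean rectangle, of height $\ell_*$ in the bordered case and of infinite height in the closed case. Glue adjacent vertical sides, and fill in the infinite ends with special points. The flat metric is $|\phi|$ for a quadratic differential $\phi$ on the double.

The next lemma is a flat counterpart of the results on short curves in \cite{PM,LP}.

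\begin{lemma}\label{lem:pinch}
If a sequence of metrics $\ell$ on a spine $G$ converges to $r\in P_G$, then the sequence $s(G,\ell)$ pinches exactly $\sigma(r)$.
\end{lemma}

\begin{proof}
Recall that the core of an embedded annulus of modulus $M$ has hyperbolic length at most $\pi/M$. Choose a parameter in each $S_j\setminus S_{j+1}$, taking $*$ when possible, and let $\lambda_j$ be its value. Then $\lambda_j/\lambda_{j-1}\to0$. Fix $0<c<1$ such that, along the whole sequence, each parameter outside $S_{j+1}$ exceeds $3c\lambda_j$. Let $N_j(t)$ be the set of points of height at most $t$ above the $t$--neighbourhood of $H_j$ in $G$.

An edge $e\notin S_p$ gives a cylinder in the double of modulus $\ell_e/4\ell_*\to\infty$. For $p<j\le k$ and $\lambda_j\le t\le c\lambda_{j-1}$, the set $N_j(t)$ is a regular neighbourhood of $H_j$. Its boundary has length at most $Ct$, with $C$ independent of the term of the sequence. These boundaries are the level sets of a function whose gradient has norm $1$ almost everywhere. By the length--area inequality, each annulus of $N_j(c\lambda_{j-1})\setminus N_j(\lambda_j)$ has modulus at least
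\[
\int_{\lambda_j}^{c\lambda_{j-1}}\frac{dt}{Ct}\longrightarrow\infty .
\]
These annuli contain no special points. So the curves of $\sigma(r)$ have length tending to $0$.

Any other essential simple closed curve disjoint from $\sigma(r)$ can be moved off these cylinders and annuli, and then into the preimage of one of the sets
\[
\Omega_j=\overline{N_j(\lambda_j)\setminus N_{j+1}(c\lambda_j)},\qquad p\le j\le k .
\]
A component of $\Omega_j$ not meeting $G$ is an annulus parallel to one already considered. Cut each other component along $G$, along the horizontal lines at height $c\lambda_j$ and along the vertical lines through the endpoints of the segments of $\Omega_j\cap G$. This gives rectangles, glued side to side in a pattern independent of the term of the sequence.

Their heights are $c\lambda_j$ or $(1-c)\lambda_j$. Their widths are $(1-c)\lambda_j$, or $(2c+o(1))\lambda_j$, or $\ell_e-2c\lambda_j$ with $e\in S_j\setminus S_{j+1}$. All these are comparable with $\lambda_j$. So maps that are affine on each rectangle identify the component with a fixed surface, with uniformly bounded dilatation. The given curve therefore has an annular neighbourhood of modulus bounded below, and its length is bounded.
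\end{proof}

If $\sigma(r)=\emptyset$, then $G_r$ is the metric spine of $\Sigma$ obtained by contracting the edges of $S_1$. It depends only on the image of $r$ in the simplex on $E(G)$. These identifications assemble the isotopy classes of metric spines into a space $A(\Sigma)$. Dually, it is the usual locally finite space of weighted arc systems cutting $\Sigma$ into discs with at most one special interior point.

Let $\Delta(\Sigma)$ be the closed simplex on the special points if $\Sigma$ is closed, and a point otherwise. In the closed case a metric spine gives a point of $\Delta(\Sigma)$ by taking the perimeters of the faces, with weight $0$ at special vertices.

\begin{proposition}\label{prop:strebel}
Let $\Sigma$ be stable, with boundary or with a special point. The map $s$ and the perimeters give an equivariant homeomorphism $A(\Sigma)\cong T(\Sigma)\times\Delta(\Sigma)$.
\end{proposition}

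\begin{proof}
For closed oriented surfaces this is the theorem of Harer, Mumford and Thurston, based on Strebel's differentials \cite{Ha,Mo1,St}. For a closed unorientable surface apply it to the double and take fixed points of $\tau$. By uniqueness, the differential with invariant perimeters is invariant, so its critical graph descends.

The bordered case is essentially due to Strebel \cite{St} and, with points on the boundary, to Zwiebach \cite{Zw}. We include a proof in our generality. Normalise $\ell_*=1$.

To see that $s$ is continuous, suppose a forest shrinks, and temporarily mark a vertex in each of its trees that has no special vertex. Away from the marked points, the piecewise affine comparison maps have dilatation tending to $1$ on compact sets. This implies convergence in Teichm\"uller space \cite{Mo2}, and we then forget the extra points.

Next suppose that two metric spines give differentials $\phi$ and $\psi$ on the same Klein surface. Almost every point lies on a vertical arc of $\phi$ joining boundary to boundary, of $\phi$--length $2$. Such an arc is essential. Otherwise it would cut off a disc without special points, and the spine would have a non-special univalent vertex in that disc. So the arc cannot stay in the collar of $\psi$, and its $\psi$--length is at least $2$. Integrating over these arcs gives
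\[
\int_\Sigma\bigl(|\phi\psi|^{1/2}-|\phi|\bigr)\ge0 .
\]
The integral converges absolutely. Indeed, at special boundary points $\phi$ and $\psi$ have double poles with the same leading coefficient, and all other poles are simple. Adding the same inequality with $\phi$ and $\psi$ exchanged gives $\int(|\phi|^{1/2}-|\psi|^{1/2})^2\le0$. So the flat metrics agree. The spine is the set of points at distance $1$ from the boundary, and hence $s$ is injective.

Suppose $s(x_i)$ converges. After passing to a subsequence and applying mapping classes, the $x_i$ lie in one open cell and converge to some $r\in P_G$. The systoles are bounded below, so $\sigma(r)=\emptyset$ by Lemma \ref{lem:pinch}. Since the mapping class group acts properly on $T(\Sigma)$, a subsequence of the original $x_i$ converges. Thus $s$ is proper and is a closed embedding.

Finally, the top cells of $A(\Sigma)$ have trivalent non-special vertices and univalent special vertices. If $\Sigma$ has $n$ boundary and $m$ interior special points, these cells have dimension $d=n+2m-3\chi(\Sigma)=\dim T(\Sigma)$. A cell of codimension one has a four-valent non-special vertex or a bivalent special vertex, and either can be expanded in exactly two ways. So the top cells sum to a non-zero Borel--Moore $d$--cycle modulo $2$. A proper closed subset of the connected $d$--manifold $T(\Sigma)$ carries no such cycle. Hence $s$ is surjective.
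\end{proof}

\section{The modular operad of nodal graphs}

\subsection{Surfaces with labelled points}

\begin{definition}
For $n+m>0$, the complex $Z_{g,n,m}$ has one orbi-cell $[P_G/\Aut G]$ for each isomorphism class of nodal M\"obius graphs of type $(g,n,m)$. A point $r\in\partial P_G$ is attached to the metric graph $G_r$.
\end{definition}

By Lemma \ref{lem:coh}, the attaching map on each facet is $\pi_S$ followed by the characteristic map of a cell of lower dimension. It is therefore continuous. There are finitely many cells. The operations of $\X$ apply equally to nodal graphs, and they do not change the components or their metrics.

The flat surfaces do not define a continuous map on $Z$.

\begin{example}\label{ex:disc}
Take a sphere with one face, whose spine is a path with four special vertices and edge lengths $\epsilon,\epsilon,1$. The differential is a multiple of $dz^2/(1-z^2)$. The first three vertices are at $1,\cos\delta,\cos2\delta$, where $\delta\to0$ with $\epsilon$. In the limit they lie on a new sphere at $0,1,4$, with the node at $\infty$. The flat surface of the shrunken subgraph places them at $0,1,2$.
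\end{example}

We therefore keep the flat surface only at the centre of each cell.

\begin{proposition}\label{prop:f}
There are continuous maps $f_G\colon P_G\to\prod_v\hT(\Sigma_v)$, for all nodal graphs $G$ with components $\Sigma_v$, such that:
\begin{itemize}
\item $f_G$ is the product of the maps $f_{G_v}$ and is natural for isomorphisms;
\item $f_G(r)$ is pinched exactly along $\sigma(r)$, and is the marked surface assigned to the metric graph $G_r$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to treat a single spine $G$, and we use induction on $\dim G$. The second condition prescribes $f_G$ on $\partial P_G$. By Lemma \ref{lem:coh} and (T1), this prescription equals $f_{G_S}\pi_S$ on each facet, so it is continuous.

Send the centre of $P_G$ to $s(G,(1,\dots,1))$. Extend along each ray from the centre by the Weil--Petersson geodesic to the prescribed boundary value. This is continuous and natural by (T1). It sends the interior of $P_G$ into $T(\Sigma)$ by (T2).
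\end{proof}

We obtain a map $f\colon Z\to\X$ which preserves topological types. It commutes with all the operations because it is defined component by component. The pull-back of $F$ to $Z$ is an ordinary $O$--space, built by attaching the spaces $O\times_{\Aut G}P_G$. In particular its part over any locally closed union of strata is an $O$--ANR.

\subsection{Surfaces without labelled points}\label{sec:aux}

When $n=m=0$, a smooth closed surface has no spine. We give it one by adding points.

\begin{definition}
An \emph{auxiliary set} on a stable nodal surface of type $(g,0,0)$ is a finite set $B$ of points other than nodes. We require $B=\emptyset$ if the surface is not closed, and $B\neq\emptyset$ if it is closed and has no nodes.
\end{definition}

The points of $B$ are neither labelled nor oriented. The cells of $Z_{g,0,0}$ are labelled by stable nodal surfaces with an auxiliary set and a spine on each component, where the points of $B$ count as special.

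We add a fourth step to Definition \ref{def:deg}. Stabilise the surface as though $B$ were absent, replace $B$ by its image, and discard any points of the image that are nodes. This step only deletes components. A node on a surviving component either remains a node or becomes an auxiliary point, so that component keeps its special points, spine and metric. Thus $\pi_S$ is followed by a projection onto the surviving factors. Stabilisation can be carried out in stages, so Lemma \ref{lem:coh} still holds. This defines $Z_{g,0,0}$, and Proposition \ref{prop:f} defines $f$ on it after forgetting $B$. The gluing maps land in the cells with $B=\emptyset$.

A closed component with $e$ edges contributes $e-1$ to the dimension. By Euler's formula it has at most $e+2$ special points. The number of components is bounded in terms of $g$, so there are finitely many cells in each dimension.

\section{Graph complexes and moduli spaces of stable real curves}

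\subsection{Outline of the argument}

Over a single stratum, the map $s$ is a bundle with convex fibres. We will deform $f$ to $s$ over each stratum. By Example \ref{ex:disc} these deformations cannot fit together continuously. However, they do not change which boundary stratum a sequence approaches, and we show first that this is enough. For surfaces without labelled points we must then show that the choice of auxiliary set is contractible.

\subsection{Comparing stratified spaces}

\begin{lemma}\label{lem:compare}
Let $f\colon Y\to X$ be a map of compact metrisable $O$--spaces. Let $X$ be partitioned into finitely many invariant strata $X_\alpha$, ordered so that each $X_1\cup\dots\cup X_\alpha$ is closed. Put $Y_\alpha=f^{-1}(X_\alpha)$. Suppose that for each $\alpha$ there is an $O$--homotopy $h_t\colon Y_\alpha\to X_\alpha$ with $h_0=f$ such that:
\begin{enumerate}
\item $h_1$ has an equivariant section $j$, and $jh_1$ is $O$--homotopic to the identity through maps preserving each fibre of $h_1$;
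\item if $y_i\in Y_\alpha$ converges to a point of $Y_\beta$, then for any $t_i$ every limit point of $h_{t_i}(y_i)$ lies in $X_\beta$.
\end{enumerate}
Let $U$ be a locally closed union of strata such that $U$ and $f^{-1}(U)$ are $O$--ANRs. Then $f^{-1}(U)\to U$ is an $O$--homotopy equivalence.
\end{lemma}

\begin{proof}
Fix an $O$--ANR $W$, and write $M(-)$ for the simplicial set of $O$--maps to $W$. We show that $M(U)\to M(f^{-1}U)$ is a weak equivalence for every locally closed union $U$, by induction on the number of strata. Taking $W=U$ and $W=f^{-1}(U)$ then proves the lemma.

Let $X_\alpha$ be the last stratum in $U$. It is open in $U$. Put $A=U\setminus X_\alpha$. For an invariant open neighbourhood $N$ of $A$ in $U$, an invariant partition of unity shows that $M(U)$ is the homotopy pullback of
\[
M(N)\longrightarrow M(N\cap X_\alpha)\longleftarrow M(X_\alpha).
\]
This remains true after taking the filtered colimit over $N$. The neighbourhood extension property of $W$ says that $\colim_NM(N)\to M(A)$ is a trivial Kan fibration. The same statements hold for $f^{-1}(U)$, and the sets $f^{-1}(N)$ are cofinal among neighbourhoods of $f^{-1}(A)$ because $f$ is proper.

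So $f$ gives an equivalence on the left terms by induction. It gives one on the right terms by (1). It remains to treat the middle terms.

Call a map or homotopy between the spaces $X_\alpha$ and $Y_\alpha$ \emph{controlled} if it takes sequences converging to a stratum with index $\beta$ to sequences all of whose limit points have index $\beta$. The homotopy $h$ is controlled by (2). By compactness, (2) also gives a converse for $h_1$: if all limit points of $h_1(y_i)$ have index $\beta$, then so do all limit points of $y_i$. Hence $j$ and the fibrewise homotopy in (1) are controlled. So $j$ is a homotopy inverse of $f|_{Y_\alpha}$ through controlled homotopies.

An invariant open set $V\subset X_\alpha$ has the form $N\cap X_\alpha$ exactly when every sequence in $X_\alpha$ converging to a point of $A$ eventually lies in $V$. The same description applies in $Y_\alpha$. This property passes to the preimage of $V$ under a controlled map. It also passes to the set of points whose whole track under a controlled homotopy lies in $V$. Controlled maps and homotopies therefore induce maps and homotopies of the middle colimits, and $f$ induces a homotopy equivalence between them.
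\end{proof}

\begin{proposition}\label{prop:marked}
If $n+m>0$, then $f^{-1}(U)\to U$ is a homotopy equivalence for each locally closed union of strata $U\subset\X_{g,n,m}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:compare} to the spaces of frames, ordering the strata by decreasing number of nodes on the double. Consider a stratum with components $\Sigma_v$ and mapping class group $\Gamma$. The stratum and its preimage in $Z$ are
\[
\Bigl[\,\prod_vT(\Sigma_v)\big/\Gamma\Bigr]\qquad\text{and}\qquad\Bigl[\,\prod_vA(\Sigma_v)\big/\Gamma\Bigr].
\]
Join the equivariant maps $f,s\colon A(\Sigma_v)\to T(\Sigma_v)$ by Weil--Petersson geodesics. Lift this homotopy to frames by parallel transport for a connection on $F$. By Proposition \ref{prop:strebel}, its end $h_1$ is a bundle with fibre $\prod_v\Delta(\Sigma_v)$ and affine transition maps. The barycentres and the linear contraction give condition (1).

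For (2), pass to a subsequence lying in one open cell and converging to a point $(r_v)\in\prod_vP_{G_v}$. In each factor, the images under $f$ pinch exactly $\sigma(r_v)$, since they converge in $\hT(\Sigma_v)$ to $f_{G_v}(r_v)$. The images under $s$ pinch exactly $\sigma(r_v)$ by Lemma \ref{lem:pinch}. By (T3), so does any sequence of points on the geodesics between them. By (T4), every limit point has the topological type of $G_r$, as required.
\end{proof}

\subsection{Removing the auxiliary points}

\begin{proposition}\label{prop:unmarked}
Proposition \ref{prop:marked} also holds when $n=m=0$.
\end{proposition}

\begin{proof}
We factor $f$ through a space of surfaces with auxiliary sets. For $k\ge1$, let $R_k$ be the set of pairs $(u,B)$, where $u\in F$ and $B$ is an auxiliary set of at most $k$ points on the corresponding Klein surface.

To topologise it, first allow $B$ to be any set of at most $k$ points. Use the Hausdorff topology on subsets of the universal surface, with the empty set isolated. Then identify two pairs when their sets differ only at nodes. The nodes form a closed subset of the universal surface, so this is a closed relation on a compact metrisable space. The quotient is therefore compact and metrisable. It contains $R_k$ as a closed subspace, because being closed is a closed condition on a surface, while being closed and smooth is an open one. Put $R=\bigcup_kR_k$, with the colimit topology.

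Let $Y$ be the space of frames over $Z_{g,0,0}$, and let $Y_k$ be its compact part with $|B|\le k$. Remembering $B$ gives maps $Y_k\to R_k$. Below, all spaces are restricted over $U$ whenever we assert an equivalence.

\smallskip
\emph{The map $Y_k\to R_k$ is an $O$--homotopy equivalence.} Stratify $R_k$ by the topological type of the surface with its auxiliary set. Order the strata by increasing $|B|$, and then by decreasing number of nodes.

For one stratum, take the product of the closures of the moduli spaces of its components, counting the points of $B$ as special. Gluing and stabilising as in Section \ref{sec:aux} maps this product continuously to $[R_k/O]$. Modulo the finite group of relabellings, this map identifies the open part with the stratum. It sends the rest to earlier strata, because a degeneration either decreases $|B|$ or preserves $|B|$ and adds nodes. After pulling back $F$ and passing to coarse spaces, this builds each closed union of strata in $R_k$ by attaching compact $O$--ANRs along $O$--ANRs. So the part of $R_k$ over $U$ is an $O$--ANR.

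The homotopies in the proof of Proposition \ref{prop:marked} preserve the limiting topological type in each factor. They therefore preserve the limiting stratum of $R_k$, and Lemma \ref{lem:compare} applies. Taking the union over $k$, the map $Y\to R$ is a weak equivalence on the fixed set of every closed subgroup of $O$.

\smallskip
\emph{The map $R\to F$ is a weak equivalence on every fixed set.} By McCord's theorem \cite[Theorem 6]{Mc}, it suffices to check this over a basis of invariant open sets. Take a small ball $V$ in a chart centred at $b\in U$, with automorphism group $\Gamma$. We must show that the part of $R$ over the cone $V\cap U$ has weakly contractible fixed sets for all subgroups of $\Gamma$.

We use a retraction of the kind introduced by Clemens \cite{Cl}. Lift the radial vector field of the Kuranishi space to the family of doubles. Near a node $xy=t$ use
\[
\dot x=\frac{|y|^2x}{|x|^2+|y|^2},\qquad \dot y=\frac{|x|^2y}{|x|^2+|y|^2},
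\]
together with the radial field in the other base coordinates. Elsewhere use local trivialisations. Patch these lifts and average over $\Gamma$ and $\tau$. The result is Lipschitz, tangent to the locus of nodes, and of norm at most a constant times $|u|^{1/2}$ over $u$. Its backward flow therefore converges uniformly. This gives an equivariant deformation retraction onto the central fibre, which covers the radial contraction and takes nodes to nodes. Applying it to auxiliary sets retracts the part of $R$ over $V\cap U$ onto the fibre $R_b$.

If $b$ is not closed, $R_b$ is a point. Otherwise let $\Gamma'\subset\Gamma$. The fixed set $R_b^{\Gamma'}$ is non-empty and path connected, because invariant finite sets are the preimages of finite sets in the connected quotient of the surface by $\Gamma'$. It is also closed under union.

We finish with the usual argument for spaces of finite subsets \cite[Section 3.4.1]{BD}. Fix a base point $B_0$, and let $\nu$ be the endomorphism of $\pi_q(R_b^{\Gamma'})$ induced by union with $B_0$. Union induces the homomorphism $(a,a')\mapsto\nu(a)\nu(a')$. Since $B\cup B=B$, we have $a=\nu(a)\nu(a)$. Applying $\nu$ and using $\nu\circ\nu=\nu$ gives $\nu(a)=1$, and so $a=1$.

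\smallskip
The composite $Y\to F$ is thus a weak equivalence on all fixed sets over $U$. Both spaces have the homotopy type of $O$--CW complexes, so the equivariant Whitehead theorem completes the proof.
\end{proof}

Propositions \ref{prop:f}, \ref{prop:marked} and \ref{prop:unmarked} together give our main result.

\begin{theorem}\label{thm:main}
For $\X=\hM$ and $\X=\hK$, the morphism of modular operads $f\colon Z\to\X$ is a homotopy equivalence of orbispaces for every $(g,n,m)$. So is its restriction over every locally closed union of strata.\qed
\end{theorem}

\subsection{The admissible locus}

Let $\mathcal A\subset\X$ be the admissible locus. Let $D\subset\mathcal A$ consist of the surfaces whose components are discs with at most one special interior point. For $m=0$, the two cases of the following statement are the two parts of the main theorem of \cite{Br}. The oriented version is due to Costello \cite{Co2}.

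\begin{corollary}\label{cor:braun}
The inclusion $D\hookrightarrow\mathcal A$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to retract $f^{-1}(\mathcal A)$ onto $f^{-1}(D)$. On a cell use the coordinates $u_e=\ell_*/\ell_e\in[0,\infty]$. Then $u_e=0$ cuts $e$ and $u_e=\infty$ contracts it. Call a set of edges \emph{bad} if it is a cycle or a path joining two different special vertices. Put
\[
\mu=\max_{C\text{ bad}}\ \min_{e\in C}u_e ,
\]
with $\mu=0$ if there is no bad set. The cell meets $f^{-1}(\mathcal A)$ where $\mu<\infty$, and it meets $f^{-1}(D)$ where $\mu=0$. The function $\mu$ is compatible with cutting and contracting edges. So $u_e\mapsto\max(u_e-t\mu,0)$, for $0\le t\le1$, is the required deformation retraction. It lifts to frames by the covering homotopy property.
\end{proof}

\begin{remark}
The complex $f^{-1}(D)$ is the cubical subdivision of the complex of discs. For the full space $\hM$ one cannot expect a smaller subspace to play the role of $D$. Indeed $F$ is then a closed manifold, so no proper subspace carries its fundamental class modulo $2$.
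\end{remark}

\subsection{Summary of the associated graph complexes}

We end by describing the cellular chains directly. For a nodal M\"obius graph $G$ put
\[
L(G)=\bigoplus_v\R^{E(G_v)}\big/\R(1,\dots,1).
\]
Taking logarithms identifies the interior of $P_G$ with $L(G)$. An \emph{orientation} of $G$ is an orientation of $L(G)$. Let $\GC_{g,n,m}$ be the rational vector space spanned by isomorphism classes of oriented nodal M\"obius graphs, with auxiliary sets if $n=m=0$. We impose $(G,-\mathrm{or})=-(G,\mathrm{or})$ and grade by $\dim G$. The differential is
\[
d(G,\mathrm{or})=\sum_v\ \sum_{\substack{\emptyset\ne S\subsetneq E(G_v)\\ \dim G_S=\dim G-1}}(G_S,\mathrm{or}_S).
\]
Counting parameters shows that the terms are of two kinds:
\begin{itemize}
\item The component is bordered and $S$ is the complement of one edge. This edge is cut, creating a boundary node.
\item $S$ is a single edge, or a connected subgraph whose non-special vertices have valence at least $3$ in $S$. This subgraph is shrunk. If the component is closed, the remaining edges must stay on one component.
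\end{itemize}
When $n=m=0$ we also omit the terms in which the fourth step deletes a component of positive dimension. In each term, restriction of coordinates gives a surjection $L(G)\to L(G_S)$ whose kernel is spanned by the indicator vector $1_S$. We define $\mathrm{or}_S$ by $(-1_S)\wedge\mathrm{or}_S=\mathrm{or}$.

Let $\GC^{\mathbb C}$ be defined in the same way using closed oriented surfaces, with interior nodes and labelled points compatible with the orientation. Its graphs are nodal ribbon graphs. Let $\DM$ be the complex Deligne--Mumford operad, and let $C_*$ denote singular chains on coarse spaces.

\begin{theorem}\label{thm:chains}\mbox{}
\begin{itemize}
\item The dg modular operads $\GC$ and $C_*(\X)$ are quasi-isomorphic, so that
\[
H_\bullet(\X_{g,n,m},\Q)\cong H_\bullet(\GC_{g,n,m})\qquad\text{for every }(g,n,m).
\]
\item If $U'\subset U$ are closed unions of strata, then $H_\bullet(U,U';\Q)$ is computed by the subquotient of $\GC$ spanned by the graphs whose topological type lies in $U\setminus U'$.
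\item The dg modular operad $\GC^{\mathbb C}$ is quasi-free, and it is quasi-isomorphic to $C_*(\DM)$ and to $H_\bullet(\DM)$.
\end{itemize}
\end{theorem}

\begin{proof}
The rational homology of $(P_G,\partial P_G)/\Aut G$ is the space of coinvariants of the orientation line, in degree $\dim G$. A facet contributes to the cellular boundary only if $\dim G_S=\dim G-1$. In that case $\pi_S$ is a linear isomorphism of interiors in logarithmic coordinates, and $-1_S$ points outwards. So $\GC$ is the cellular chain complex of $Z$.

Consider the singular $q$--chains supported in the $q$--skeleton of $Z$ whose boundary is supported in the $(q-1)$--skeleton. They form a complex which maps quasi-isomorphically both to $C_*(Z)$ and to $\GC$. Since gluing is cellular, these are maps of modular operads for the shuffle product. The first two statements now follow from Theorem \ref{thm:main} and the five lemma.

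For $m>0$ the space $\DM_{h,m}$ is a component of $\hM_{2h-1,0,m}$. For $m=0$ it is a double cover of a component. Pulling back $f$ gives $\GC^{\mathbb C}\simeq C_*(\DM)$, and $C_*(\DM)\simeq H_\bullet(\DM)$ is the formality theorem of \cite{GNPR}. A nodal graph without auxiliary points is obtained from its components by gluing, uniquely up to isomorphism. So, forgetting the differential, $\GC^{\mathbb C}$ is freely generated by the smooth graphs with labelled points and, in arity $0$, the graphs with auxiliary points.
\end{proof}

\begin{example}
The complex for $\hM_{1,1,0}$ has two $1$--cells. Each is a loop with one leg, untwisted for the annulus and twisted for the M\"obius strip. Cutting either loop gives the same disc with a boundary node. Shrinking either loop gives the same disc with a solitary node. The complex is therefore a circle, the real projective $j$--line. The admissible locus is the complement of the second vertex, and it retracts onto the first.
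\end{example}

\end{document}
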